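\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathfrak C}
\newcommand{\RR}{\mathscr R}
\newcommand{\II}{\mathscr I}
\newcommand{\Fka}{\mathscr F_{k,a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp kernel bounds for the Laguerre semigroup]{Sharp kernel bounds for the Laguerre semigroup with Dunkl operators}
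\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth or decay of the kernel $B_{k,a}(x,y)$ of the $(k,a)$-generalized Fourier transform of Ben Sa\"{\i}d, Kobayashi and {\O}rsted, for every root system in $\R^N$ $(N\ge2)$, every non-negative multiplicity function $k$, and every $a>0$. The exponent is obtained by counting the roots orthogonal to one of two unit vectors. This gives a necessary and sufficient condition for the boundedness of $B_{k,a}$, and for the dispersive estimate of the $(k,a)$-generalized Laguerre semigroup. For the dihedral group of order $2n$ with constant $k>0$, the condition is that $a\le n$ or $a=2n$. The case $a=2$ gives the optimal decay of the Dunkl kernel, uniformly in both variables.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The kernel $e^{-i\ip xy}$ of the Euclidean Fourier transform is bounded. The Hausdorff--Young inequality and the dispersive estimate for the Hermite semigroup both follow from this fact. Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO} deformed the Hermite semigroup into the \emph{$(k,a)$-generalized Laguerre semigroup}
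\[
\II_{k,a}(z)=\exp\Bigl(\frac za\bigl(\|x\|^{2-a}\Delta_k-\|x\|^a\bigr)\Bigr),\qquad \Re z\ge0.
\]
Here $a>0$, and $\Delta_k$ is the Dunkl Laplacian of a reduced root system $\RR\subset\R^N$ with multiplicity function $k\ge0$. The underlying measure is $\|x\|^{a-2}\prod_{\alpha\in\RR}|\ip\alpha x|^{k_\alpha}dx$. Up to a phase, $\II_{k,a}(\frac{\pi i}2)$ is the \emph{$(k,a)$-generalized Fourier transform} $\Fka$.

The kernels $\Lambda_{k,a}(x,y;z)$ and $B_{k,a}(x,y)$ of these operators were expressed as series in \cite[Theorem C]{BKO}, and were estimated there for $a=1,2$. The aim of this article is to estimate them for all $k$ and $a$, with the best exponent. In particular we decide when $B_{k,a}$ is bounded, a question emphasized by Gorbachev, Ivanov and Tikhonov \cite{GIT}. They answered it for $N=1$, where the condition is $a+4k\ge2$. We therefore assume $N\ge2$ throughout.

\subsection{The growth exponent $e_{k,a}$}
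Fix a positive system $\RR^+$. For $\omega,\eta\in S^{N-1}$ we set
\[
\nu:=\frac{N-2}2+\sum_{\alpha\in\RR^+}k_\alpha,\qquad
\nu(\omega,\eta):=\frac{N-2}2+\sum_{\substack{\alpha\in\RR^+\\ \ip\alpha\omega\ip\alpha\eta=0}}k_\alpha,\qquad
\nu_*:=\max_\omega\nu(\omega,\omega).
\]
We then define
\[
p_{k,a}:=\begin{cases}
2\nu_*&(0<a<2),\\
\max\bigl\{\nu(\omega,\eta):\ip\omega\eta>\cos\frac{2\pi}a\bigr\}&(a\ge2),
\end{cases}
\qquad e_{k,a}:=\frac a2\,p_{k,a}-\nu.
\]

\begin{thmalph}[see Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:A}
Let $N\ge2$, $k\ge0$ and $a>0$.
\begin{enumerate}[\upshape 1)]
\item There is a constant $C$ such that
\[
|B_{k,a}(x,y)|\le C(1+\|x\|\,\|y\|)^{e_{k,a}}\qquad(x,y\in\R^N).
\]
\item There are $\omega,\eta\in S^{N-1}$ such that $\displaystyle\limsup_{r\to\infty}r^{-e_{k,a}}|B_{k,a}(r\omega,\eta)|>0$.
\end{enumerate}
\end{thmalph}

For general $(k,a)$, the best earlier exponent that we know of is $(a-1)\nu$. It follows from Taira--Tamori \cite[Theorem 1.4]{TT}. For $a<2$, Theorem \ref{thm:A} lowers it by $a(\nu-\nu_*)$, which is positive whenever the roots with $k_\alpha>0$ span $\R^N$.

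For $k\equiv0$ the kernel is essentially a Schr\"odinger propagator on a cone over a round sphere. Bounds and their optimality in that case are treated by De Bie--Lian--Maes \cite{DLM}, Taira--Tamori \cite{TT} and Taira \cite{T} (see also Jia--Zhang \cite{JZ}), and we claim no novelty there.

For $a=2$, Theorem \ref{thm:A} says that the Dunkl kernel $E_k(-ix,y)$ decays like $(\|x\|\,\|y\|)^{-\delta}$ uniformly in both variables, and no faster, where
\[
\delta=\min_{\omega,\eta\in S^{N-1}}\ \sum_{\alpha\in\RR^+,\ \ip\alpha\omega\ip\alpha\eta\ne0}k_\alpha.
\]
For the multiplicities of symmetric spaces, such sums occur in the stationary phase analysis of Duistermaat--Kolk--Varadarajan \cite{DKV}. For general $k$, R\"osler--de Jeu \cite{RdJ} and Langen \cite{La} obtained finer estimates when one variable is fixed and regular.

\subsection{Boundedness of the kernel of $\Fka$}
Theorem \ref{thm:A} leads to the following criterion.

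\begin{thmalph}[see Section \ref{subsec:end}]\label{thm:B}
Let $N\ge2$, $k\ge0$ and $a>0$. The following are equivalent.
\begin{enumerate}[\upshape 1)]
\item $a\,p_{k,a}\le2\nu$.
\item $B_{k,a}$ is bounded on $\R^N\times\R^N$.
\item $\Fka$ is bounded from $L^1$ to $L^\infty$.
\item $\|\II_{k,a}(it)\|_{L^1\to L^\infty}\le C|\sin t|^{-1-2\nu/a}$ for $0<|t|\le\frac\pi2$.
\end{enumerate}
\end{thmalph}

Boundedness was known for $a=1,2$ \cite{BKO}, for $2/a\in\N$ \cite{CDL,GIT}, and for $a\le1$ or $\nu=0$ \cite{TT}. Under condition 1), interpolation gives the Hausdorff--Young inequality for $\Fka$, and the theorem of Keel--Tao \cite{KT} gives Strichartz estimates on bounded time intervals.

\begin{exa}
1) Suppose $\nu>0$. For $a<2$, the kernel is bounded if and only if $a\le\nu/\nu_*$. If the roots with $k_\alpha>0$ do not span $\R^N$, then $\nu_*=\nu$, and the kernel is bounded exactly for $a\le1$ and $a=2$.

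2) Let $\RR\subset\R^2$ be the dihedral root system $I_2(n)$, $n\ge2$, with constant $k>0$. Then $\nu=nk$ and $\nu_*=k$. We have $\nu(\omega,\eta)=2k$ exactly when $\omega$ and $\eta$ lie on different mirrors, and the least angle between two mirrors is $\pi/n$. Thus
\[
e_{k,a}=(a-n)k\quad(a<2n),\qquad e_{k,a}=\Bigl(\frac a2-n\Bigr)k\quad(a\ge2n).
\]
Hence $B_{k,a}$ is bounded if and only if $a\le n$ or $a=2n$.
\end{exa}

We do not determine the best constant in Theorem \ref{thm:A}. In particular, we leave open whether $|B_{k,a}|\le1$ for all $a<1$ when $N\ge3$. This fails for $N=2$; see Remark \ref{rem:one}.

\subsection{The holomorphic semigroup $\II_{k,a}(z)$}
The upper bound persists for complex time.

\begin{thmalph}[see Section \ref{subsec:half}]\label{thm:C}
Let $N\ge2$, $k\ge0$ and $a>0$. There is a constant $C$ such that, for $x,y\in\R^N$ and $z\ne0$ with $\Re z\ge0$ and $|\Im z|\le\frac\pi2$,
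\[
|\Lambda_{k,a}(x,y;z)|\le\frac{C}{|\sinh z|^{1+2\nu/a}}
\Bigl(1+\frac{\|x\|\,\|y\|}{|\sinh z|^{2/a}}\Bigr)^{e_{k,a}}
\exp\Bigl(-\frac{\Re\coth z}a\bigl(\|x\|^{\frac a2}-\|y\|^{\frac a2}\bigr)^2\Bigr).
\]
\end{thmalph}

Compare \cite[Proposition 4.26]{BKO} for $a=1,2$. For real time, Gaussian estimates of the heat kernel of $\|x\|^{2-a}\Delta_k$ are due to Shi--Han--Liu \cite{SHL}.

\subsection{A Fuchsian system for the Poisson kernel}
The kernel $B_{k,a}$ is the average of a scalar function against R\"osler's measure, which is not explicitly known in general. Bounding the scalar function alone loses the effect of this average. We use instead the Laplace transform of Constales--De Bie--Lian \cite{CDL}, which turns $B_{k,a}$ into a Poisson kernel independent of $a$ (Section \ref{sec:prel}).

The Poisson kernel is governed by a Fuchsian system whose singular points move with $(\omega,\eta)$. In Section \ref{sec:poisson} we estimate it uniformly as these points collide. Section \ref{sec:upper} deduces the upper bounds, and Section \ref{sec:lower} proves that the strongest singularity is really present.

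\medskip\noindent
\textbf{Notation.} We write $b=2/a$ and $p=p_{k,a}$, so that $be_{k,a}=p-b\nu$. The Coxeter group of $\RR$ is $\CC$. We normalize $\|\alpha\|^2=2$, so that the reflections are $r_\alpha x=x-\ip\alpha x\alpha$; this does not change the kernels. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. In Sections \ref{sec:poisson} and \ref{sec:upper} all constants are independent of $\omega$ and $\eta$.

\section{Preliminary results on the kernels}\label{sec:prel}

\subsection{The Dunkl kernel}
We shall use the following properties of $E_k$.

\begin{fact}[see \cite{dJ,R}]
The Dunkl kernel $E_k$ is holomorphic on $\C^N\times\C^N$.
\begin{enumerate}[\upshape 1)]
\item $E_k(x,y)=E_k(y,x)=E_k(gx,gy)$ and $E_k(wx,y)=E_k(x,wy)$ for $g\in\CC$, $w\in\C$.
\item Wherever the denominators are non-zero, the derivative in $x$ along $\xi\in\R^N$ is
\begin{equation}\label{eq:dunkl}
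\partial_\xi E_k(x,y)=\ip\xi yE_k(x,y)-\sum_{\alpha\in\RR^+,\ \ip\alpha\xi\ne0}k_\alpha\frac{\ip\alpha\xi}{\ip\alpha x}\bigl(E_k(x,y)-E_k(x,r_\alpha y)\bigr).
\end{equation}
\item For $x\in\R^N$ there is a probability measure $\mu_x^k$ on $\{\|\xi\|\le\|x\|\}$ such that $E_k(x,y)=\int e^{\ip\xi y}d\mu_x^k(\xi)$ for $y\in\C^N$.
\end{enumerate}
\end{fact}

For $\omega,\eta\in S^{N-1}$, let $\mu_{\omega,\eta}$ be the image of $\mu_\omega^k$ under $\xi\mapsto\ip\xi\eta$. It is a probability measure on $[-1,1]$, and $E_k(w\omega,\eta)=\int e^{wt}d\mu_{\omega,\eta}(t)$. By \eqref{eq:dunkl},
\begin{equation}\label{eq:ray}
w\frac d{dw}E_k(w\omega,\eta)=w\ip\omega\eta E_k(w\omega,\eta)-\sum_{\alpha\in\RR^+}k_\alpha\bigl(E_k(w\omega,\eta)-E_k(w\omega,r_\alpha\eta)\bigr),
\end{equation}
where the terms with $\ip\alpha\omega=0$ vanish by 1).

Put $M_\omega(w):=e^{-w}E_k(w\omega,\omega)$. As $E_k>0$ on $\R^N\times\R^N$, \eqref{eq:ray} gives $wM_\omega'\ge(\nu(\omega,\omega)-\nu)M_\omega$ for $w>0$. Therefore
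\begin{equation}\label{eq:M}
M_\omega(w)\gtrsim w^{\nu(\omega,\omega)-\nu}\qquad(w\ge1).
\end{equation}

\subsection{The kernels $\Lambda_{k,a}$ and $B_{k,a}$}
Let $I_\sigma$ be the modified Bessel function and $C_m^\nu$ the Gegenbauer polynomial. For $\Re w\ge0$ and $t\in[-1,1]$ we set, with principal branches,
\begin{align*}
\II(b,\nu;w;t)&:=\Gamma(b\nu+1)\Bigl(\frac w2\Bigr)^{-b\nu}\sum_{m=0}^\infty\frac{m+\nu}\nu C_m^\nu(t)I_{b(m+\nu)}(w),\\
K(w)=K(w;\omega,\eta)&:=\int\II(b,\nu;w;t)\,d\mu_{\omega,\eta}(t).
\end{align*}
The values at $\nu=0$ and at $w=0$ are defined by continuity.

\begin{fact}[{\cite[Lemma 4.17, Theorem 4.23, \S5.2]{BKO}}]\label{fact:BKO}
The series defining $\II$ converges locally uniformly in all variables. Up to a positive factor depending only on $(k,a)$, the kernels of $\II_{k,a}(z)$ (with $z$ as in Theorem \ref{thm:C}) and of $\Fka$ at $x=\|x\|\omega$, $y=\|y\|\eta$ are
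\begin{align}
\Lambda_{k,a}(x,y;z)&=\frac{\exp\bigl(-\frac1a(\|x\|^a+\|y\|^a)\coth z\bigr)}{(\sinh z)^{1+b\nu}}K\Bigl(\frac\lambda{\sinh z};\omega,\eta\Bigr),\label{eq:Lambda}\\
B_{k,a}(x,y)&=K(-i\lambda;\omega,\eta),\qquad\text{where }\lambda=b(\|x\|\,\|y\|)^{1/b}.\label{eq:B}
\end{align}
\end{fact}

We need a rough bound first. For $\sigma\ge0$ and $\Re w\ge0$,
\[
|I_\sigma(w)|\le e^{\Re w}\min\{1,\ |w/2|^\sigma/\Gamma(\sigma+1)\}.
\]
The first bound comes from $|J_\sigma|\le1$ and the Phragm\'en--Lindel\"of principle, and the second from Poisson's integral. The minimum is at most $2^{-\sigma}$ when $\sigma\ge e|w|$. Since $|\frac{m+\nu}\nu C_m^\nu(t)|\lesssim(1+m)^{2\nu}$, we get
\begin{equation}\label{eq:rough}
\sum_{m=0}^\infty\Bigl|\frac{m+\nu}\nu C_m^\nu(t)I_{b(m+\nu)}(w)\Bigr|\lesssim(1+|w|)^{2\nu+1}e^{\Re w}.
\end{equation}

\subsection{The Laplace transform}
We define
\begin{align*}
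L(s)=L(s;\omega,\eta)&:=\int_0^\infty e^{is\lambda}\lambda^{b\nu}K(-i\lambda;\omega,\eta)\,d\lambda&&(\Im s>0),\\
P(\zeta)=P(\zeta;\omega,\eta)&:=\Bigl|\int(\zeta-t)^{-\nu-1}d\mu_{\omega,\eta}(t)\Bigr|&&(\zeta\in\C\setminus[-1,1]).
\end{align*}
In $P$ we take any branch that is continuous in $t$; two such branches differ by a constant of modulus one. The function $P$ is continuous, and $P(\bar\zeta)=P(\zeta)$. We parametrize the upper half-plane by
\[
s=\cos\theta,\qquad\theta=\varphi-i\tau,\quad0<\varphi<\pi,\quad\tau>0.
\]
The next lemma is the formula of \cite{CDL}, integrated against $\mu_{\omega,\eta}$.

\begin{lem}\label{lem:laplace}
$\displaystyle|L(\cos\theta)|=2^{(b-1)\nu}\Gamma(b\nu+1)\Bigl|\frac{\sin b\theta}{\sin\theta}\Bigr|P(\cos b\theta)$.
\end{lem}

\begin{proof}
The classical Laplace transform of $J_\sigma$ can be written as
\[
\int_0^\infty e^{i\lambda\cos\theta}I_\sigma(-i\lambda)\,d\lambda=\frac{e^{-i\sigma\theta}}{\sin\theta}.
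\]
By \eqref{eq:rough} we may integrate term by term. With $X=e^{-ib\theta}$, the generating function of the Gegenbauer polynomials gives
\begin{equation}\label{eq:Lexact}
L(\cos\theta)=\Gamma(b\nu+1)\frac{(2i)^{b\nu}e^{-ib\nu\theta}}{\sin\theta}\int\frac{1-X^2}{(1-2tX+X^2)^{\nu+1}}\,d\mu_{\omega,\eta}(t).
\end{equation}
It remains to use $1-X^2=2iX\sin b\theta$ and $1-2tX+X^2=2X(\cos b\theta-t)$.
\end{proof}

\section{Uniform estimates of the Poisson kernel}\label{sec:poisson}

In this section $\nu>0$. Since $N\ge2$, this implies $\nu_*>0$. For $-1\le\gamma<1$ put
\[
\nu_\gamma:=\max\{\nu(\omega,\eta):\ip\omega\eta>\gamma\}.
\]
We have $\nu(\omega,\eta)\le\nu(\omega,\omega)+\nu(\eta,\eta)\le2\nu_*$, and so $\nu_*\le\nu_\gamma\le2\nu_*$. The function $\nu(\cdot,\cdot)$ is upper semicontinuous and takes finitely many values. Hence $\{\nu(\omega,\eta)>\nu_*\}$ is a compact set disjoint from the diagonal, and
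\begin{equation}\label{eq:near1}
\nu_\gamma=\nu_*\qquad\text{for $\gamma$ close to $1$.}
\end{equation}
Given $\omega,\eta\in S^{N-1}$, we set
\[
d_g:=\ip\omega{g\eta}\quad(g\in\CC),\qquad\rho=\rho(\zeta):=\min_{g\in\CC}|\zeta-d_g|.
\]
This section is devoted to the following estimate.

\begin{prop}\label{prop:P}
Fix $R>0$ and $\gamma\in[-1,1)$. For $\omega,\eta\in S^{N-1}$ and $\zeta\notin[-1,1]$ with $|\zeta|\le R$,
\begin{enumerate}[\upshape 1)]
\item $\rho P(\zeta)\lesssim\rho^{-2\nu_*}$;
\item $\rho P(\zeta)\lesssim\bigl((|\Re\zeta|-\gamma)\rho\bigr)^{-\nu_\gamma}$ if $|\Re\zeta|>\gamma$.
\end{enumerate}
\end{prop}

\subsection{The Fuchsian system}
For $\zeta\notin(-\infty,1]$ we put
\[
\Psi_g(\zeta):=\int(\zeta-t)^{-\nu}d\mu_{\omega,g\eta}(t),\qquad\|\Psi(\zeta)\|:=\max_{g\in\CC}|\Psi_g(\zeta)|.
\]
For $\zeta>1$ we have $\Gamma(\nu)\Psi_g(\zeta)=\int_0^\infty e^{-\zeta w}w^{\nu-1}E_k(w\omega,g\eta)\,dw$. Under this transform, $w\frac d{dw}$ becomes $-\zeta\frac d{d\zeta}-\nu$, and multiplication by $w$ becomes $-\frac d{d\zeta}$. Thus \eqref{eq:ray} and analytic continuation yield
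\begin{equation}\label{eq:fuchs}
(\zeta-d_g)\Psi_g'=-\frac{N-2}2\Psi_g-\sum_{\alpha\in\RR^+}k_\alpha\Psi_{r_\alpha g}.
\end{equation}
As $|\Psi_1'|=\nu P$, we obtain in particular
\begin{equation}\label{eq:PPsi}
\rho P(\zeta)\le\|\Psi(\zeta)\|\le|\Im\zeta|^{-\nu}.
\end{equation}
The next lemma says that only the coupling between nearby singular points affects the order of growth.

\begin{lem}\label{lem:gronwall}
Let $q>0$, $\eps>0$, $u\in\R$, and $S:=\{g\in\CC:|d_g-u|\le\eps\}$. Suppose
\begin{equation}\label{eq:hyp}
\frac{N-2}2+\sum_{\alpha\in\RR^+,\ r_\alpha g\in S}k_\alpha\le q\qquad\text{for every }g\in S.
\end{equation}
Then, for $\zeta=u+iv$ with $0<v\le\eps$,
\[
\|\Psi(\zeta)\|\le C\Bigl(1+\frac\eps{\rho(\zeta)}\Bigr)^q\|\Psi(u+i\eps)\|,
\]
where $C$ depends only on $q$ and $\nu$.
\end{lem}

\begin{proof}
Let $X(h)$ and $Y(h)$ be the maxima of $|\Psi_g(u+ih)|$ over $g\in S$ and over $g\notin S$, an empty maximum being $0$. They are locally Lipschitz in $h>0$. By \eqref{eq:fuchs}, almost everywhere
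\[
|X'|\le\frac{qX+\nu Y}{\rho(u+ih)},\qquad|Y'|\le\frac{\nu(X+Y)}\eps.
\]
Hence $Z:=X+\frac\nu qY\asymp\|\Psi\|$ satisfies $|Z'|\le\bigl(q/\rho(u+ih)+C/\eps\bigr)Z$. For $h\ge v$ we have $\rho(u+ih)\ge\max\{\rho(\zeta),h\}$, so that
\[
\int_v^\eps\frac{dh}{\rho(u+ih)}\le1+\log\Bigl(1+\frac\eps{\rho(\zeta)}\Bigr).
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Pairs of vectors near the mirrors}
To verify \eqref{eq:hyp} we move a pair of vectors onto the mirrors. It is essential that the loss in the inner product is $O(\eps)$ and not merely $O(\sqrt\eps)$. We use the following matrix completion theorem, iterated as in the well-known derivation of Arveson's distance formula.

\begin{fact}[Parrott \cite{Pa}]\label{fact:parrott}
Suppose that deleting the last row of a matrix, and deleting its last column, both give matrices of operator norm at most $\kappa$. Then the lower right entry can be changed so that the whole matrix has norm at most $\kappa$.
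\end{fact}

\begin{lem}\label{lem:mirror}
There are $\eps_0,A>0$, depending only on $\RR\subset\R^N$, with the following property. For $0<\eps\le\eps_0$ and $\omega,\eta\in S^{N-1}$, there exist $\omega',\eta'\in S^{N-1}$ such that
\begin{enumerate}[\upshape 1)]
\item $\ip\alpha{\omega'}\ip\alpha{\eta'}=0$ for every $\alpha\in\RR$ with $|\ip\alpha\omega\ip\alpha\eta|\le2\eps$;
\item $\ip{\omega'}{\eta'}\ge|\ip\omega\eta|-A\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathscr A$ be the union of $\RR$ and the standard basis. Choose $\alpha_N,\dots,\alpha_1\in\mathscr A$ in this order, so that $\alpha_i$ minimizes $|\ip\alpha\omega|$ among the elements outside the span of $\alpha_{i+1},\dots,\alpha_N$. The numbers $l_i:=|\ip{\alpha_i}\omega|$ satisfy $l_1\ge\dots\ge l_N$. Let $e_N,\dots,e_1$ be the Gram--Schmidt orthonormalization of $\alpha_N,\dots,\alpha_1$, and let $V_i$ be the span of $e_1,\dots,e_i$.

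Each $e_i$ is a linear combination of $\alpha_i,\dots,\alpha_N$, and $\mathscr A$ contains only finitely many ordered bases. Hence $|\ip{e_i}\omega|\le A_0l_i$ with $A_0$ depending only on $\mathscr A$, and so $l_1\ge(A_0\sqrt N)^{-1}$. By the choice of $\alpha_i$, a root with $|\ip\alpha\omega|<l_i$ lies in the span of $\alpha_{i+1},\dots,\alpha_N$, and is therefore orthogonal to $V_i$.

Define $l_j'$, $e_j'$, $V_j'$ in the same way from $\eta$, and set
\[
D:=\{(i,j):l_il_j'>2\eps\}.
\]
The set $D$ is stable under decreasing $i$ or $j$. It contains $(1,1)$ if we take $\eps_0=(3A_0^2N)^{-1}$. If $(i,j)\in D$, then every root as in 1) is orthogonal to $V_i$ or to $V_j'$.

Consider the matrix $G=(\ip{e_i}{e_j'})$. Let $\kappa\le1$ be the largest norm of an upper left $i\times j$ corner of $G$ with $(i,j)\in D$. Then $\kappa=\ip{\omega'}{\eta'}$ for some unit vectors $\omega'\in V_i$, $\eta'\in V_j'$ with $(i,j)\in D$. This pair satisfies 1).

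Now run through the positions $(i,j)\notin D$ in lexicographic order. At each of them change the entry so that the $i\times j$ corner has norm at most $\kappa$. We take the entry $0$ if $i=1$ or $j=1$, and use Fact \ref{fact:parrott} otherwise. The resulting matrix $\widetilde G$ has norm at most $\kappa$ and agrees with $G$ on $D$. Consequently
\[
|\ip\omega\eta|=\Bigl|\sum_{i,j}G_{ij}\ip{e_i}\omega\ip{e_j'}\eta\Bigr|
\le\kappa+\sum_{(i,j)\notin D}|G_{ij}-\widetilde G_{ij}|A_0^2l_il_j'\le\kappa+4N^2A_0^2\eps.
\]
This proves 2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:P}}
By symmetry and continuity we may assume $\zeta=u+iv$ with $v>0$. By \eqref{eq:PPsi} it suffices to prove the two bounds for $\|\Psi(\zeta)\|$.

Let $0<\eps\le\eps_0$, and let $S$ be as in Lemma \ref{lem:gronwall}. If $g$ and $r_\alpha g$ belong to $S$, then
\[
|\ip\alpha\omega\ip\alpha{g\eta}|=|d_g-d_{r_\alpha g}|\le2\eps.
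\]
Apply Lemma \ref{lem:mirror} to $(\omega,g\eta)$. It shows that the left-hand side of \eqref{eq:hyp} is at most $\nu(\omega',\eta')$, for a pair satisfying
\begin{equation}\label{eq:pair}
\ip{\omega'}{\eta'}\ge|d_g|-A\eps\ge|u|-(A+1)\eps.
\end{equation}

1) Condition \eqref{eq:hyp} thus holds with $\eps=\eps_0$ and $q=2\nu_*$. For $v\ge\eps_0$ we have $\|\Psi(\zeta)\|\le\eps_0^{-\nu}$. Since $\rho\le R+1$, this bound and Lemma \ref{lem:gronwall} give $\|\Psi(\zeta)\|\lesssim\rho^{-2\nu_*}$ for all $v>0$.

2) Take $\eps=(|u|-\gamma)\min\{\frac{\eps_0}{R+1},\frac1{A+2}\}$. Then $\ip{\omega'}{\eta'}>\gamma$ by \eqref{eq:pair}, so \eqref{eq:hyp} holds with $q=\nu_\gamma\ge\nu_*$. If $\rho\le\eps$, then $v\le\eps$. Lemma \ref{lem:gronwall} and the bound just proved, used at $u+i\eps$ with $R+\eps_0$ in place of $R$, give
\[
\|\Psi(\zeta)\|\lesssim(\eps/\rho)^q\eps^{-2\nu_*}\lesssim(\eps\rho)^{-q}.
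\]
If $\rho>\eps$, then $\|\Psi(\zeta)\|\lesssim\rho^{-2\nu_*}\lesssim\rho^{-2q}\le(\eps\rho)^{-q}$ as well. \qed

\section{Upper bounds for $B_{k,a}$ and $\Lambda_{k,a}$}\label{sec:upper}

Both upper bounds of the Introduction come from the following theorem.

\begin{thm}\label{thm:upper}
For $\omega,\eta\in S^{N-1}$ and $\Re w\ge0$,
\[
|K(w;\omega,\eta)|\lesssim(1+|w|)^{p-b\nu}e^{\Re w}.
\]
\end{thm}

\subsection{Singularities of the Laplace transform}
We first transfer Proposition \ref{prop:P} to $L$.

\begin{lem}\label{lem:L}
Suppose $\nu>0$. For each $(\omega,\eta)$ there is a set $F\subset[-1,1]$ with at most $2+\lceil b\rceil|\CC|$ elements such that
\[
|L(s)|\lesssim(1+|s|)^{-1-b\nu}+\sum_{f\in F}|s-f|^{-1-p}\qquad(\Im s>0).
\]
\end{lem}

\begin{proof}
Write $s=\cos\theta$, $\theta=\varphi-i\tau$ and $\zeta=\cos b\theta$. For real $\psi$,
\begin{equation}\label{eq:prod}
|\zeta-\cos\psi|=2|S_+S_-|,\qquad S_\pm:=\sin\frac{b\theta\pm\psi}2.
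\end{equation}
If $\tau\ge1$, this is at least $2\sinh^2(b\tau/2)\gtrsim e^{b\tau}$. Lemma \ref{lem:laplace} then gives $|L(s)|\lesssim e^{-(1+b\nu)\tau}\lesssim(1+|s|)^{-1-b\nu}$.

From now on $\tau\le1$, so that $\zeta$ is bounded. Put
\[
\Theta:=\{0,\pi\}\cup\{\theta'\in[0,\pi]:\cos b\theta'=d_g\text{ for some }g\},\qquad
F:=\cos\Theta,\qquad\Delta:=\operatorname{dist}(\theta,\Theta).
\]
Then $\tau\le\Delta\lesssim|\sin\theta|$. Take $\cos\psi=d_g$ in \eqref{eq:prod}. Every zero of $S_\pm$ is real, and lies in $\Theta$ or outside $[0,\pi]$. Hence $|S_\pm|\gtrsim\Delta$. The addition formula gives $|\sin b\theta|\lesssim|S_+|+|S_-|$. Therefore
\begin{equation}\label{eq:rho}
\rho=\rho(\zeta)\gtrsim\Delta\,(\Delta+|\sin b\theta|).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\rho P(\zeta)\lesssim(\Delta|\sin\theta|)^{-p}.
\end{equation}

\emph{The case $b>1$.} Here $p=2\nu_*$. By \eqref{eq:near1}, fix $\gamma\in(0,1)$ with $\nu_\gamma=\nu_*$. If $|\Re\zeta|\ge\frac{1+\gamma}2$, then Proposition \ref{prop:P} 2) and \eqref{eq:rho} give $\rho P\lesssim\rho^{-\nu_*}\lesssim\Delta^{-p}$. Otherwise $|\sin b\theta|^2=|1-\zeta^2|\gtrsim1$. Then $\rho\gtrsim\Delta$, and Proposition \ref{prop:P} 1) gives $\rho P\lesssim\Delta^{-p}$ again. As $\sin\theta$ is bounded, \eqref{eq:claim} follows.

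\emph{The case $b=1$.} Use Proposition \ref{prop:P} 2) with $\gamma=-1$, and \eqref{eq:rho}.

\emph{The case $b<1$.} Here $p=\nu_\gamma$ with $\gamma=\cos b\pi$. On our rectangle,
\[
|\sin b\theta|\asymp|\theta|,\qquad|\sin\theta|\asymp|\theta|\,|\pi-\theta|,\qquad
|\Re\zeta|-\gamma\ge\cos b\varphi-\cos b\pi\gtrsim\pi-\varphi.
\]
If $\pi-\varphi\ge\tau$, then $(|\Re\zeta|-\gamma)\rho\gtrsim|\pi-\theta|\,\Delta\,|\theta|$, and Proposition \ref{prop:P} 2) gives \eqref{eq:claim}. If $\pi-\varphi<\tau$, then $|\theta|>2$, and so $\rho\gtrsim\Delta\ge\tau\gtrsim|\sin\theta|$. Since $p\ge\nu_*$, Proposition \ref{prop:P} 1) gives $\rho P\lesssim\Delta^{-2p}\lesssim(\Delta|\sin\theta|)^{-p}$. The claim is proved.

Lemma \ref{lem:laplace}, \eqref{eq:rho} and \eqref{eq:claim} now yield
\[
|L(s)|\lesssim\frac{\rho P(\zeta)}{\Delta|\sin\theta|}\lesssim(\Delta|\sin\theta|)^{-1-p}.
\]
If $\theta'\in\Theta$ is nearest to $\theta$, then $|s-\cos\theta'|\lesssim\Delta|\sin\theta|+\Delta^2\lesssim\Delta|\sin\theta|$ by Taylor's formula. This proves the lemma.
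\end{proof}

\subsection{From the imaginary axis to the half-plane}\label{subsec:half}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose $\nu>0$, so that $p>0$. By Lemma \ref{lem:L} and Fourier inversion on the line $\Im s=h>0$,
\[
\lambda^{b\nu}|K(-i\lambda)|\le\frac{e^{h\lambda}}{2\pi}\int_\R|L(u+ih)|\,du\lesssim e^{h\lambda}(1+h^{-p}).
\]
For $\lambda\ge1$ we take $h=1/\lambda$. For $0\le\lambda\le1$ we use the continuity of $\II$. Thus $|K(-i\lambda)|\lesssim(1+\lambda)^{p-b\nu}$ for $\lambda\ge0$.

If $\nu=0$, then $p=0$. The same bound holds because $\II(b,0;-i\lambda;t)$ is bounded for $\lambda\in\R$ and $t\in[-1,1]$ by \cite[Theorem 1.4 (ii)]{TT}.

Since $K(\bar w)=\overline{K(w)}$, the function $(1+w)^{b\nu-p}e^{-w}K(w)$ is bounded on the imaginary axis, uniformly in $(\omega,\eta)$. It is holomorphic for $\Re w>0$, continuous up to the boundary, and of polynomial growth by \eqref{eq:rough}. The Phragm\'en--Lindel\"of principle completes the proof.
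\end{proof}

Theorem \ref{thm:A} 1) now follows from \eqref{eq:B}. Theorem \ref{thm:C} follows from \eqref{eq:Lambda}, because $0\le\Re(1/\sinh z)\le\Re\coth z$ for the values of $z$ considered there.

\section{Optimality of the exponent}\label{sec:lower}

By \eqref{eq:B}, Theorem \ref{thm:A} 2) is equivalent to the following statement.

\begin{thm}\label{thm:lower}
There are $\omega,\eta\in S^{N-1}$ with $\displaystyle\limsup_{\lambda\to\infty}\lambda^{b\nu-p}|K(-i\lambda;\omega,\eta)|>0$.
\end{thm}

If this upper limit vanishes for a pair $(\omega,\eta)$, then the definition of $L$ gives
\begin{equation}\label{eq:small}
\sup_{u\in\R}|L(u+ih;\omega,\eta)|=o(h^{-1-p})\qquad(h\downarrow0).
\end{equation}
For $\nu>0$ we shall find a pair violating \eqref{eq:small}.

\subsection{The case $a<2$, $\nu>0$}
Choose $\omega$ with $\nu(\omega,\omega)=\nu_*$. The measure $\mu_{\omega,-\omega}$ is the image of $\mu_{\omega,\omega}$ under $t\mapsto-t$. Hence, for $0<\eps\le1$, \eqref{eq:M} gives
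\[
P(-1-\eps;\omega,-\omega)=\frac1{\Gamma(\nu+1)}\int_0^\infty e^{-\eps w}w^\nu M_\omega(w)\,dw\gtrsim\eps^{-1-\nu_*}.
\]
As $b>1$, we may take $\theta=\frac\pi b-i\tau$ in Lemma \ref{lem:laplace}. Then $\cos b\theta=-\cosh b\tau$, and for small $\tau$,
\[
\Im\cos\theta\asymp\tau,\qquad|L(\cos\theta;\omega,-\omega)|\gtrsim\tau\cdot\tau^{-2-2\nu_*}=\tau^{-1-p}.
\]
Thus the pair $(\omega,-\omega)$ violates \eqref{eq:small}.

\subsection{The case $a\ge2$, $\nu>0$}
Here the relevant singularity may lie inside the support of $\mu_{\omega,\eta}$, and positivity alone does not exclude cancellation. We connect it to the positive quantity $M_\eta$ by moving the argument of $E_k$ in the real direction $\eta$. First-order systems along such lines were used for upper bounds and asymptotics in \cite{dJ,RdJ,La}.

Fix $\omega,\eta\in S^{N-1}$; constants may now depend on them. Let $\mathscr O:=\CC\eta$ and $\Sigma:=\{\lambda\in\C:|\lambda|>1,\ |\arg\lambda|<\frac\pi4\}$.

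\begin{lem}\label{lem:ell}
There are holomorphic functions $\ell_\xi$ $(\xi\in\mathscr O)$ on $\Sigma$ such that
\[
\sum_{\xi\in\mathscr O}\ell_\xi(\lambda)E_k(-i\lambda\omega,\xi)=e^{-i\lambda\ip\omega\eta},\qquad
|\ell_\xi(\lambda)|\lesssim|\lambda|^{\nu-\nu(\omega,\eta)}.
\]
\end{lem}

\begin{proof}
In this proof $\alpha$ runs over the positive roots with $\ip\alpha\eta\ne0$. For $w>0$ and $\lambda\in\Sigma$ put
\[
c_\alpha:=\frac{\ip\alpha\omega}{\ip\alpha\eta},\qquad\beta_\alpha(w):=\frac{k_\alpha}{w-ic_\alpha\lambda}.
\]
We note that $|w-ic_\alpha\lambda|\asymp w+|c_\alpha\lambda|$. By \eqref{eq:dunkl}, the vector $\Phi(w):=\bigl(e^{-w}E_k(w\eta-i\lambda\omega,\xi)\bigr)_{\xi\in\mathscr O}$ solves
\begin{equation}\label{eq:flow}
f'=-Hf-\sum_\alpha\beta_\alpha(w)(1-r_\alpha)f,\qquad H:=\operatorname{diag}(1-\ip\eta\xi)_{\xi\in\mathscr O}.
\end{equation}
Here $r_\alpha$ permutes the coordinates of $\C^{\mathscr O}$. It is a unitary involution for the standard Hermitian product $(\cdot,\cdot)$. Every solution of \eqref{eq:flow} therefore satisfies
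\[
\frac12\frac d{dw}\|f\|^2=-(Hf,f)-\sum_\alpha\Re\beta_\alpha\,\bigl(\|f\|^2-(r_\alpha f,f)\bigr).
\]

For $w\le1$ the right-hand side is at most $C\|f\|^2$. Indeed, $\beta_\alpha\ge0$ if $c_\alpha=0$, and the other $\beta_\alpha$ are bounded.

For $w\ge1$, let $f^\perp$ be $f$ with its $\eta$-coordinate replaced by $0$. Then $(Hf,f)\ge c\|f^\perp\|^2$ with $c>0$. Also $|(r_\alpha f,f)|\le2\|f\|\,\|f^\perp\|$, because $r_\alpha\eta\ne\eta$. Since $|\beta_\alpha|\lesssim1/w$, completing the square gives
\[
\frac12\frac d{dw}\|f\|^2\le\Bigl(\frac C{w^2}-\sum_\alpha\Re\beta_\alpha\Bigr)\|f\|^2.
\]

Let $U_n(\lambda)$ be the solution operator of \eqref{eq:flow} from $w=1/n$ to $w=n$. It is holomorphic in $\lambda$. Integrating the two inequalities and using \eqref{eq:M}, we get, uniformly in $n\ge1$ and $\lambda\in\Sigma$,
\[
\|U_n(\lambda)\|\lesssim\prod_\alpha\Bigl|\frac{1-ic_\alpha\lambda}{n-ic_\alpha\lambda}\Bigr|^{k_\alpha}
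\lesssim|\lambda|^{\nu-\nu(\omega,\eta)}n^{\nu(\eta,\eta)-\nu}\lesssim|\lambda|^{\nu-\nu(\omega,\eta)}M_\eta(n).
\]
Let $(\ell^{(n)}_\xi)_\xi$ be the $\eta$-th row of $U_n/M_\eta(n)$. Then
\[
\sum_\xi\ell_\xi^{(n)}(\lambda)\Phi_\xi(1/n)=\frac{\Phi_\eta(n)}{M_\eta(n)}
=\int e^{-i\lambda\ip\omega y}\,\frac{e^{-n(1-\ip\eta y)}}{M_\eta(n)}\,d\mu_\eta^k(y).
\]
On the unit ball, $1-\ip\eta y\ge\frac12\|y-\eta\|^2$. By \eqref{eq:M}, the probability measures in the last integral therefore converge weakly to the Dirac measure at $\eta$. Montel's theorem gives a subsequence along which all $\ell^{(n)}_\xi$ converge, and their limits have the required properties.
\end{proof}

\begin{prop}\label{prop:sing}
For every open interval $J$ containing $d:=\ip\omega\eta$ and all small $h>0$,
\[
\max_{\xi\in\mathscr O}\ \sup_{u\in J}P(u+ih;\omega,\xi)\gtrsim h^{-1-\nu(\omega,\eta)}.
\]
\end{prop}

\begin{proof}
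The function $Q_\xi(\zeta):=\int_0^\infty e^{i\zeta\lambda}\lambda^\nu E_k(-i\lambda\omega,\xi)\,d\lambda$, $\Im\zeta>0$, has modulus $\Gamma(\nu+1)P(\zeta;\omega,\xi)$. It is thus integrable on horizontal lines. Take $\chi\in C_c^\infty((1,2))$ with integral $1$, and let $h<1$. Lemma \ref{lem:ell} and Fourier inversion give
\[
1=h\int\chi(h\lambda)e^{i\lambda d}\sum_\xi\ell_\xi(\lambda)E_k(-i\lambda\omega,\xi)\,d\lambda
=\sum_\xi\int_\R W_\xi(u)Q_\xi(u+ih)\,du,
\]
where
\[
W_\xi(u):=\frac1{2\pi}\int_1^2\chi(v)e^v\,(v/h)^{-\nu}\ell_\xi(v/h)\,e^{-iv(u-d)/h}\,dv.
\]
By Cauchy's estimates, $(v/h)^{-\nu}\ell_\xi(v/h)$ and each of its $v$-derivatives are $O(h^{\nu(\omega,\eta)})$ on the support of $\chi$. Integrating by parts $j$ times, with $j>\nu+1$, we obtain
\[
1\lesssim h^{\nu(\omega,\eta)}\sum_\xi\int_\R\Bigl(1+\frac{|u-d|}h\Bigr)^{-j}P(u+ih;\omega,\xi)\,du.
\]
As $P\le h^{-\nu-1}$, the contribution of $u\notin J$ tends to $0$ with $h$. The weight has integral $O(h)$, and the proposition follows.
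\end{proof}

Now choose $(\omega,\eta)$ with $d=\ip\omega\eta>\cos b\pi$ and $\nu(\omega,\eta)=p$. The function $T(s):=\cos(b\arccos s)$ is holomorphic on $\C\setminus(-\infty,-1]$. Since $b\le1$, it maps $(-1,1]$ onto $(\cos b\pi,1]$ with positive derivative. Hence it has a holomorphic inverse $s(\zeta)$ near $d$, and $\Im s(\zeta)\asymp\Im\zeta$ there when $\Im\zeta>0$. As $T'(\cos\theta)=b\sin b\theta/\sin\theta$, Lemma \ref{lem:laplace} shows that
\[
|L(s(\zeta);\omega,\xi)|\asymp P(\zeta;\omega,\xi)\qquad(\zeta\text{ near }d,\ \Im\zeta>0).
\]
By Proposition \ref{prop:sing}, one of the finitely many pairs $(\omega,\xi)$, $\xi\in\mathscr O$, violates \eqref{eq:small}.

\subsection{The case $\nu=0$}
Here $N=2$, $k\equiv0$, $p=0$, and $K(w;\omega,\eta)=\II(b,0;w;t)$ with $t=\ip\omega\eta$. The following proposition completes the proof of Theorem \ref{thm:lower}. It can also be read from the formula for the Schr\"odinger kernel on a flat cone (see Ford \cite{F}); we give a direct argument.

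\begin{prop}\label{prop:flat}
For every $b>0$ there is $t\in(-1,1)$ such that
\[
\beta:=\limsup_{\lambda\to\infty}|\II(b,0;-i\lambda;t)|\ge\lceil b\rceil/b.
\]
\end{prop}

\begin{proof}
Put $n=\lceil b\rceil$, and take $t=\cos\psi$ with $(n-1)\pi<\psi<b\pi$. Then $t\ne\cos b\pi$. The function $T(s)-t$, with $T(s)=\cos(b\arccos s)$, has exactly $n$ zeros $s_1,\dots,s_n$ in $(-1,1)$, all simple. By \eqref{eq:Lexact},
\[
L(s)=\frac{i\sin b\theta}{\sin\theta\,(\cos b\theta-t)}=\frac ib\,\frac{T'(s)}{T(s)-t}.
\]
Hence $\lim_{h\downarrow0}hL(u+ih)$ equals $1/b$ for $u=s_1,\dots,s_n$, and $0$ for all other real $u$.

Write $\mathscr M(f)=\lim_{h\downarrow0}h\int_0^\infty e^{-h\lambda}f(\lambda)\,d\lambda$ and $Q(\lambda)=\frac1b\sum_je^{-is_j\lambda}$. We have shown that $\mathscr M(K(-i\,\cdot)f)=\mathscr M(Qf)$ for every trigonometric polynomial $f$ with real frequencies. Taking $f=\overline Q|Q|^{2m-2}$ gives $\mathscr M(|Q|^{2m})\le\beta\mathscr M(|Q|^{2m-1})$. By H\"older's inequality, $\mathscr M(|Q|^{2m})^{1/2m}\le\beta$. Since $Q$ is almost periodic, the left-hand side tends to $\sup|Q|=n/b$ as $m\to\infty$.
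\end{proof}

\begin{rem}\label{rem:one}
It was asked in \cite[Remark 4.27]{BKO} whether $|\II(b,\nu;w;t)|\le e^{|\Re w|}$ holds for all $\nu>0$, $w$ and $t$ when $b\ne1,2$. It does if $b$ is an integer, since $\II$ is then the Laplace transform of a probability measure on $[-1,1]$; see \cite[\S4.2]{GIT} and the references there. For every other $b$ it fails when $\nu>0$ is small, by Proposition \ref{prop:flat} and continuity in $\nu$. For non-integral $b<2$ the failure already follows from \cite[Theorem 1.2]{GIT}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:end}
Conditions 1) and 2) are equivalent by Theorem \ref{thm:A}. The $L^1\to L^\infty$ norm of an integral operator with continuous kernel is the supremum of the modulus of that kernel. By Fact \ref{fact:BKO} and $K(\bar w)=\overline{K(w)}$,
\[
\sup_{x,y}|\Lambda_{k,a}(x,y;it)|=|\sin t|^{-1-b\nu}\sup_{x,y}|B_{k,a}(x,y)|\qquad\Bigl(0<|t|\le\frac\pi2\Bigr).
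\]
Hence 2), 3) and 4) are equivalent. \qed

\end{document}
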